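# A short proof that $F_n\times\mathbb Z$ has a finitely generated positive cone exactly when $n$ is even

Claude

*Autonomous unpublished manuscript*

**Abstract.** Su showed that for $n\ge 2$ the group $F_n\times\mathbb Z$ has a finitely generated positive cone if and only if $n$ is even. We give short, elementary proofs of both implications, using no earlier theorem on ordered groups. For even $n$ we write down a positive cone with $n+2$ generators, which is the least possible number. For odd $n$ the obstruction is the sign of a permutation.

**Keywords:** left-orderable groups, finitely generated positive cones, free groups, Reidemeister–Schreier method.

## 1. Main results

A *positive cone* of a group $G$ is a subsemigroup $P$ with $G=P\sqcup P^{-1}\sqcup\{1\}$. It defines a left-invariant total order by $g\prec h\iff g^{-1}h\in P$. We write $\langle S\rangle^+$ for the set of non-empty products of elements of $S$. The *rank* of $P$ is the least size of a set $S$ with $P=\langle S\rangle^+$.

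Throughout, $n\geq 2$ and $F_n\times\mathbb Z=F(a_1,\dots,a_n)\times\langle z\rangle$. Our subject is the following theorem from Su's thesis [Su25, Chapter 12].

**Theorem 1.1** (See Sections 3 and 4). *The group $F_n\times\mathbb Z$ has a finitely generated positive cone if and only if $n$ is even.*

The cone constructed in the thesis has rank at most $7(n-1)$. Our proof gives explicit generators and the optimal rank.

**Theorem 1.2** (See Section 3). *Let $n$ be even, and put*
$$a_0=z(a_1\cdots a_n)^{-1},\qquad c=z^{-n}a_n\cdots a_1a_0 .$$
*Then $\langle a_0,a_1,\dots,a_n,c\rangle^+$ is a positive cone of $F_n\times\mathbb Z$. No positive cone of this group has rank less than $n+2$.*

A 2018 paper of Mann and Rivas [MR18] constructs an isolated left-order on $F_2\times\mathbb Z$. In 2019, Malicet, Mann, Rivas and Triestino [MMRT19] proved that $F_n\times\mathbb Z$ has an isolated left-order exactly when $n$ is even. Su obtained a finitely generated cone for $n=2$ in 2020 [Su20] and for all even $n$ in 2025 [Su25], and shortened the argument in 2026 [Su26].

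For even $n$, the proof in [Su26] quotes the Dubrovina–Dubrovin cone of the braid group $B_3$ [DD01]. It identifies a subgroup of index six with $F_2\times\mathbb Z$, and then descends a second time, using a specially chosen cover of the rose. We keep Su's idea of rewriting positive words along a transversal made of powers of one element [Su20, Proposition 5.2]. We apply it once, in the group $\langle x,y\mid x^{n+1}=y^{n+1}\rangle$, and the same computation identifies the subgroup. The cone we need on this larger group is due to Ito [It13], and Section 2 contains a brief proof of it.

For odd $n$, both [Su25] and [Su26] quote the theorem of [MMRT19], which rests on the dynamical description of isolated circular orders in [MR18]. Section 4 replaces this with a direct argument about first letters of reduced words. Its final count is a combinatorial counterpart of the Euler characteristic count in [MMRT19] (see Remark 4.4). We do not reprove their stronger statement about isolated orders.

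The only tool we quote is the Reidemeister–Schreier method, which is stated in Section 3.

## 2. Background on the groups $\langle x,y\mid x^m=y^m\rangle$

Fix $m\ge3$ and let
$$\Gamma=\langle x,y\mid x^m=y^m\rangle,\qquad z=x^m=y^m,\qquad b=yxz^{-1},\qquad Q=\langle x,b\rangle^+ .$$
The element $z$ is central. Both $z=x^m$ and $y=bx^{m-1}$ lie in $Q$.

That $Q$ is a positive cone is a case of Ito's theorem [It13], which extends results of [DD01] and of Navas [Na11]. Other proofs are in [De14] and [DNR14]. Like Ito, we use an action to show that $1\notin Q$.

**Lemma 2.1.** *The semigroup $Q$ is a positive cone of $\Gamma$, and $b^ixb^j\in Q$ for all $i,j\in\mathbb Z$.*

*Proof.* We first show that $\Gamma=Q\cup Q^{-1}\cup\{1\}$. This union contains $\langle z\rangle$. Any other element has the form $g=z^kw$, where $w=w_1\cdots w_r$ with $r\geq1$, and the $w_i$ are alternately powers of $x$ and of $y$ with exponents in $\{1,\dots,m-1\}$.

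Suppose the word $w$ contains $p$ occurrences of $yx$ and $q$ occurrences of $xy$, so that $p+q=r-1$. Replacing each $yx$ by $bz$ shows that
$$z^{-p}w\in Q .$$
The element $z^rw^{-1}=(zw_r^{-1})\cdots(zw_1^{-1})$ is also given by a positive word in $x,y$, this time with $q$ occurrences of $yx$. The same replacement gives
$$z^{p+1}w^{-1}=z^{-q}\cdot z^rw^{-1}\in Q .$$
Hence $g\in Q$ if $k\ge -p$, and $g^{-1}\in Q$ if $k\le -p-1$.

Next we let $\Gamma$ act on $\mathbb R$ by increasing homeomorphisms. Let $x$ act by $t\mapsto t+1$. Choose an increasing homeomorphism $h$ with
$$h(t+m)=h(t)+m,\qquad h(1)=1,\qquad h(2)=m,$$
and let $y$ act by $hxh^{-1}$. Both $x^m$ and $y^m$ act by $t\mapsto t+m$, so the action is well defined. Moreover $b(0)=y(1)-m=0$.

Since $b$ fixes $0$ and $x$ moves every point to the right, a positive word in $x,b$ that contains $x$ sends $0$ to a positive number. Such a word is therefore non-trivial in $\Gamma$. Positive powers of $b$ are non-trivial too, because the homomorphism $\Gamma\to\mathbb Z$ given by $x,y\mapsto1$ sends $b$ to $2-m\neq0$. Thus $1\notin Q$, so $Q\cap Q^{-1}=\emptyset$ and $Q$ is a positive cone.

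Finally, every $g\in Q^{-1}\cup\{1\}$ satisfies $g(0)\le0$, whereas $b^ixb^j(0)=b^i(1)>b^i(0)=0$. So $b^ixb^j\in Q$. ∎

## 3. Constructing a positive cone of rank $n+2$ for even $n$

We use the following form of the Reidemeister–Schreier method [LS01, Chapter II, Section 4]. Let $H$ be a subgroup of $\langle Y\mid R\rangle$. Let $T$ be a prefix-closed set of reduced words containing exactly one representative of each right coset of $H$, and let $[w]\in T$ represent $Hw$. Then $H$ has a presentation in which

- the generators are the words $ts[ts]^{-1}$, for $t\in T$ and $s\in Y$, that are not freely trivial;
- the relators are the words $trt^{-1}$, for $t\in T$ and $r\in R$, rewritten in these generators.

The rewriting of a word $s_1\cdots s_\ell$ that represents an element of $H$ is the telescoping product
$$s_1\cdots s_\ell=\prod_{i=1}^{\ell}\,[s_1\cdots s_{i-1}]\;s_i\;[s_1\cdots s_i]^{-1}. \tag{1}$$

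*Proof of Theorem 1.2.* Take $m=n+1$ in Section 2. Let $H$ be the kernel of the homomorphism $\varphi:\Gamma\to\mathbb Z/m\mathbb Z$ given by $x,y\mapsto1$. Then $z\in H$ and $\varphi(b)=2$. Since $m$ is odd, $T=\{1,b,\dots,b^{m-1}\}$ is a transversal for $H$. This is the only use of the parity of $n$.

For $j\in\mathbb Z/m\mathbb Z$, let $t_j$ be the element of $T$ with $\varphi(t_j)=j$. With respect to the generators $x,b$, the Schreier generators of $H$ are
$$a_j:=t_{j-1}\,x\,t_j^{-1}\quad(0\le j\le n),\qquad c:=b^m .$$
Indeed, $t_{j-1}bt_{j+1}^{-1}$ is freely trivial unless $t_{j-1}=b^{m-1}$, that is, unless $j=n$, and in that case it equals $c$.

*Identifying the subgroup.* We have $y=zbx^{-1}$. Rewriting $t_nx^mt_n^{-1}=z$ and $t_{n-1}(zbx^{-1})^mt_{n-1}^{-1}=z$ by (1) gives
$$a_0a_1\cdots a_n=z,\qquad z^m\,c\,a_0^{-1}a_1^{-1}\cdots a_n^{-1}=z. \tag{2}$$
These are the formulas for $a_0$ and $c$ in the statement.

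Now apply the Reidemeister–Schreier method in $\Gamma/\langle z\rangle=\langle x,b\mid x^m,(bx^{-1})^m\rangle$. Changing the conjugating element of $T$ only permutes a rewritten relator cyclically, so
$$H/\langle z\rangle=\langle a_0,\dots,a_n,c\mid a_0a_1\cdots a_n,\ c\,a_0^{-1}a_1^{-1}\cdots a_n^{-1}\rangle .$$
Eliminating $c$ and then $a_0$ shows that this group is free on $a_1,\dots,a_n$. The element $z$ is central, and it has infinite order because it lies in $Q$. Hence $H=F(a_1,\dots,a_n)\times\langle z\rangle$.

*Generating the cone.* By Lemma 2.1, $H\cap Q$ is a positive cone of $H$ containing $a_0,\dots,a_n$ and $c$. Conversely, any element of $H\cap Q$ is a positive word in $x,b$. Formula (1) writes it as a product of factors from $\{1,a_0,\dots,a_n,c\}$, not all equal to $1$. Therefore $H\cap Q=\langle a_0,\dots,a_n,c\rangle^+$.

*Bounding the rank.* Suppose that some positive cone $P$ of $F_n\times\mathbb Z$ has at most $n+1$ generators. Their images generate the abelianization $\mathbb Z^{n+1}$, so they form a basis of it. Hence some homomorphism $F_n\times\mathbb Z\to\mathbb Z$ sends all of them to $1$. It is positive on $P$ and negative on $P^{-1}$, so it is injective, which is absurd. ∎

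**Example 3.1.** For $n=2$ we obtain the positive cone
$$\langle\, a_1,\ a_2,\ za_2^{-1}a_1^{-1},\ z^{-1}a_2a_1a_2^{-1}a_1^{-1}\,\rangle^+$$
of $F_2\times\mathbb Z$.

## 4. Finite generation forces $n$ to be even

In this section $n\ge2$ is arbitrary, and $P=\langle S\rangle^+$ is a positive cone of $G=F_n\times\langle z\rangle$ with $S$ finite. All intervals refer to the associated order $\prec$. Replacing $z$ by $z^{-1}$ if necessary, we assume that $1\prec z$.

Let $c$ be the least element of $S$. A non-empty product of elements of $S$ is at least as large as its first factor, so $c$ is the least element of $P$. Consequently $gc$ is the immediate successor of $g$, for every $g\in G$.

### 4.1. Colouring by first letters

Let $X=\{a_1^{\pm1},\dots,a_n^{\pm1}\}$, and let $\bar g$ be the reduced word representing the $F_n$-coordinate of $g$.

**Definition 4.1.** The *colour* $\lambda(g)$ is the first letter of $\bar g$. If $\bar g$ is empty, we put $\lambda(g)=\varepsilon$. A *block* is a maximal convex subset of $(G,\prec)$ on which the colour is constant.

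The blocks partition $G$, and multiplication by $z$ permutes them and preserves their colours. Free reduction gives two facts. For $g,h\in G$ and $s\in X$,
$$\lambda(g)=s\iff\lambda(s^{-1}g)\ne s^{-1}, \tag{3}$$
$$\lambda(g)\neq\lambda(gh)\ \Longrightarrow\ \bar g^{-1}\text{ is a (possibly empty) prefix of }\bar h. \tag{4}$$
Statement (4) holds because the first letter of $\bar g$ survives in the product unless all of $\bar g$ cancels.

**Lemma 4.2.** *The intervals $(z^j,z^{j+1}]$ cover $G$. Each is a finite union of blocks, every block has a greatest element, and the blocks of colour $\varepsilon$ are the singletons $\{z^j\}$.*

*Proof.* Let $K_0\subseteq F_n$ be the finite set of inverses of prefixes of the words $\bar p$, for $p\in S$, and let $K=K_0\langle z\rangle$. Note that $1\in K_0$. We claim that
$$\text{if } g\prec h \text{ and }\lambda(g)\ne\lambda(h),\text{ then } [g,h)\cap K\neq\emptyset. \tag{5}$$
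Indeed, since $g^{-1}h\in\langle S\rangle^+$, there is a chain $g=g_0\prec g_1\prec\dots\prec g_r=h$ with every $g_i^{-1}g_{i+1}\in S$. At some step $\lambda(g_i)\ne\lambda(g_{i+1})$, and then $g_i\in K$ by (4).

Suppose that some $u$ is larger than all powers of $z$. Put $k=\max K_0$ and $v=ku$. As $z$ is central, $k'z^j\preceq kz^j\prec v$ for all $k'\in K_0$ and $j\in\mathbb Z$. So $K$ lies below $v$, and by (5) all elements $\succeq v$ have the same colour. Let $g=\max\{s^{-1}v: s\in X\}$. Then $sg\succeq v$ for every $s\in X$, so the elements $sg$ all have the same colour. But by (3), $\lambda(sg)=s$ for all but at most one of the $2n\ge4$ letters $s$. This is a contradiction.

Every element is therefore bounded above by a power of $z$. Applying this to inverses, and using that $z$ is central, every element is also bounded below by a power of $z$. So the intervals $(z^j,z^{j+1}]$ cover $G$, and each of them meets every coset of $\langle z\rangle$ exactly once.

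In particular, $z^j$ and $z^{j+1}$ are separated by an element of colour $a_1$. Hence each $\{z^j\}$ is a block, and $(1,z]$ is a union of blocks. Moreover $K\cap[1,z]$ is a finite set $1=k_0\prec k_1\prec\dots\prec k_d=z$. By (5), the colour is constant on each $(k_{i-1},k_i]$. Thus every block in $(1,z]$ is a union of some of these $d$ intervals, and has a greatest element. Translating by powers of $z$ completes the proof. ∎

### 4.2. The sign of a permutation

**Proposition 4.3.** *If $F_n\times\mathbb Z$ has a finitely generated positive cone, then $n$ is even.*

*Proof.* By Lemma 4.2, the blocks are ordered like $\mathbb Z$, and $z$ shifts them by a finite number of places. Call an orbit of blocks under $\langle z\rangle$ a *class*. The map $\rho$ sending each block to the next one induces a single cycle on the finite set of classes.

A second cycle comes from the word $\bar c=s_1\cdots s_\ell$, which is non-empty because $\{1\}$ is a block. An element $g$ is the maximum of a block exactly when $\lambda(g)\neq\lambda(gc)$. By (4), this forces
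$$\bar g=s_i^{-1}\cdots s_1^{-1}\quad\text{for some }0\le i\le \ell .$$
Conversely, for such a $g$ we have $\overline{gc}=s_{i+1}\cdots s_\ell$. Then $g$ and $gc$ have different colours, because $\bar c$ is reduced and non-empty. So the classes are $B_0,\dots,B_\ell$, where $B_i$ is the class of the block with maximum $s_i^{-1}\cdots s_1^{-1}$.

Let $\pi$ be the cycle $B_i\mapsto B_{i-1}$, with indices modulo $\ell+1$. The permutation
$$\tau=\rho\circ\pi$$
is a product of two $(\ell+1)$-cycles, so it is **even**. We now find its cycles.

The class $\pi(B_0)=B_\ell$ contains the block with maximum $c^{-1}$, which is followed by $\{1\}$. Hence $\tau$ fixes $B_0$, the only class of colour $\varepsilon$.

On the other classes, $\pi$ deletes the first letter of the maximum. So there $\tau$ is induced by the following map on blocks, which we also call $\tau$:
$$\text{if $A$ has colour $s\in X$, then $\tau(A)$ is the block that begins just after } s^{-1}\max A. \tag{6}$$

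Let $A$ be a block of colour $s\in X$, and let $A'$ be the next block of that colour. It exists because $zA$ has colour $s$. The interval $J$ of elements strictly between $A$ and $A'$ is non-empty and has no element of colour $s$. By (3), every element of $s^{-1}J$ has colour $s^{-1}$, while the two adjacent elements $s^{-1}\max A$ and $s^{-1}\min A'$ do not. Thus $s^{-1}J$ is a block of colour $s^{-1}$. Applying (6) twice gives
$$\tau(A)=s^{-1}J,\qquad \tau^2(A)=\big(\text{the block that begins just after }\max J\big)=A'.$$

So $\tau$ exchanges the colours $s$ and $s^{-1}$, and $\tau^2$ is transitive on the classes of colour $s$. Every $s\in X$ occurs as a colour, since $\lambda(s)=s$. It follows that for each $i=1,\dots,n$, the classes of colours $a_i$ and $a_i^{-1}$ together form one cycle of $\tau$, of even length.

Hence $\tau$ consists of one fixed point and $n$ cycles of even length, and its sign is $(-1)^n$. Since $\tau$ is even, so is $n$. ∎

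*Proof of Theorem 1.1.* Combine Theorem 1.2 and Proposition 4.3. ∎

**Remark 4.4.** The blocks play the part of the components of the ping-pong domains in [MR18] and [MMRT19]. The even cycles of $\tau$ correspond to the cycles attached to the free generators in [MMRT19, Section 2], where they are used to build a surface. The difference here is that finite generation supplies the blocks directly, through (5). The idea behind (5), that an increasing path cannot change branch in a tree without passing near the root, is related to arguments of Kielak [Ki15], of Hermiller and Šunić [HS17], and of Alonso, Antolín, Brum and Rivas [AABR22].

**Example 4.5.** For the cone of Example 3.1, Lemma 2.1 gives $c^{-1}a_j\in Q$ for each $j$. So the least positive element is the generator $c$, with $\bar c=a_2a_1a_2^{-1}a_1^{-1}$. The classes $B_0,\dots,B_4$ have colours $\varepsilon,a_2^{-1},a_1^{-1},a_2,a_1$, and
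$$\rho=(B_0\,B_3\,B_2\,B_1\,B_4),\qquad \tau=(B_1\,B_3)(B_2\,B_4).$$
The permutation $\tau$ has one transposition for each free generator.
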